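\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\ind}{{\operatorname{ind}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\PSp}{{\operatorname{S}}}
\newcommand{\GO}{{\operatorname{GO}}}
\newcommand{\OO}{{\operatorname{O}}}
\newcommand{\tw}[1]{{}^#1\!}
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
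\newtheorem{thmA}{Theorem}

\begin{document}

\title[Projective indecomposable permutation modules]
 {Projective indecomposable permutation modules via buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Malle and Robinson determined the finite simple groups whose trivial module
has a permutation module as its projective cover, outside defining
characteristic. We give a simpler proof, in which the groups of Lie type are
treated together through their buildings and Hecke algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and write
$\Phi_G$ for the projective cover of the trivial module of a finite group $G$
over $k$. Following Malle and Robinson \cite{MR}, we say that $G$ \emph{has
property $(I_p)$ with respect to $H\le G$} if $\Phi_G\cong k[G/H]$. This forces
$H$ to be a $p'$-group, and it holds with $H=G$ when $p\nmid|G|$. We give a new
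proof of the main result of \cite{MR}.

\begin{thmA}   \label{thm:main}
 Let $G$ be a non-Abelian finite simple group and $p$ a prime divisor of $|G|$.
 Assume that $G$ is alternating, or of Lie type in characteristic different
 from~$p$, or sporadic with $(G,p)\ne(J_4,11)$. Then $G$ has property $(I_p)$
 if and only if $(G,p)$ appears in Table~\ref{tab:alt}, \ref{tab:lie}
 or~\ref{tab:spor}.
\end{thmA}

M\"uller \cite{Mu} has since shown by computer that $J_4$ does not have
property $(I_{11})$.

The proof in \cite{MR}, the only earlier one known to us, goes through the
families of Lie type one at a time. It uses the classification of their large
maximal subgroups, their unipotent blocks and Brauer trees, decomposition
matrices in small rank, and computer calculations. We replace all this by one
argument. We weaken $(I_p)$ to a condition that is inherited by every residue
of the building, and settle it in ranks one and two by counting. This forces
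$H$ to have the same orbits on chambers as a parabolic subgroup. The
determinant of a Cartan matrix then gives the list. Only $\PSp_{2n}(2)$ and
five small groups need separate attention.

For alternating groups we count orbits on subsets. The sporadic groups still
require an inspection, but we reduce it to two tables that can be checked by
hand from the Atlas and a few small decomposition numbers. We perform no
machine computation and assume no result of \cite{MR}.

Several ideas are borrowed. The two lemmas of Section~\ref{sec:prelim} are
variants of observations in \cite[\S2]{MR}. The use of the Brauer tree for a
second prime in Section~\ref{sec:spor} is taken from the treatment of
alternating groups there. Identifying a point stabiliser by showing that it
contains a maximal unipotent subgroup goes back to Curtis, Kantor and Seitz
\cite{CKS}. Our bookkeeping of orbits on panels imitates that of Richardson and
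Springer \cite{RS} for symmetric varieties, and the passage from rank two to
arbitrary rank is a form of the diamond lemma.

Sections~\ref{sec:alt}, \ref{sec:lie} and~\ref{sec:spor} prove the three parts
of Theorem~\ref{thm:main}. The sporadic groups come last, since their proof
uses the other two parts.

\section{General considerations}   \label{sec:prelim}

We write $\pi_X$ for the permutation character on the cosets of $X$, and use
the same symbol for a projective module and its ordinary character. By
Frobenius reciprocity, $G$ has $(I_p)$ with respect to a $p'$-subgroup $H$
exactly when $H$ has no non-zero fixed vector on any non-trivial simple
$kG$-module.

\begin{lem}   \label{lem:basic}
 Let $G$ have property $(I_p)$ with respect to $H$.
 \begin{enumerate}[\rm(a)]
  \item For every $kG$-module $V$, $\dim V^H$ is the number of trivial
   composition factors of~$V$. All constituents of $\pi_H$ lie in the
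   principal block.
  \item $|H|\ge|K|/\dim\Phi_K$ for all $K\le G$. Thus no $p'$-subgroup is
   larger than $H$, and $G$ has $(I_p)$ with respect to every subgroup of
   order~$|H|$.
  \item If $H\le K<G$, then $p$ divides $|G:K|$, and $K$ and all its
   composition factors have property $(I_p)$.
 \end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds as $V^H=\Hom_{kG}(\Phi_G,V)$, and (b) as $\Phi_G$ is a summand
of $\Ind_K^G\Phi_K$. In (c), $k[G/K]$ is a quotient of $\Phi_G$, so $k$ does not
split off from it. The module $k[K/H]$ is indecomposable because its induction
to $G$ is. Let $N\unlhd K$. The property passes to $K/N$ by inflation. If
$H\cap N$ had a fixed vector on a non-trivial simple $kN$-module $D$, then $H$
would have one on $\Ind_N^KD$, which has no trivial composition factor. So the
property passes to $N$ as well.
\end{proof}

\begin{lem}   \label{lem:cyc}
 Let $G$ be non-Abelian simple, of order divisible by $p$. If $G$ is
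 $2$-transitive on the cosets of a $p'$-subgroup $H$, it has $(I_p)$ with
 respect to~$H$. The converse holds when the Sylow $p$-subgroups are cyclic,
 unless $G=\PSL_2(2^f)$ with $f\ge3$.
\end{lem}

\begin{proof}
The first claim holds as $k$ is not projective. For the converse, the Brauer
tree shows that $\pi_H-1$ is a sum of $t\ge1$ distinct irreducible characters
of one degree~$d$. The adjacency matrix of a non-trivial orbital has trace
zero, so its valency is a multiple of $d$. The $t$ valencies add up to $td$, so
all equal $d$, and the action is $\frac32$-transitive. By
\cite[Thm~1.2]{BGLPS}, such an action of a simple group is 2-transitive, or is
an action of $\PSL_2(2^f)$ with $f\ge3$, or is that of $\fA_7$ on pairs. The
last has character $1+6+14$, so it does not occur.
\end{proof}

We use this together with the list of 2-transitive simple groups
\cite[Thm~5.3]{Ca}.

\section{Alternating groups}   \label{sec:alt}

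\begin{thm}   \label{thm:alt}
 Let $n\ge5$ and $p\le n$. Then $\fA_n$ has property $(I_p)$ precisely in the
 cases of Table~\ref{tab:alt}.
\end{thm}

\begin{table}[htb]
\caption{Alternating groups}   \label{tab:alt}
$\begin{array}{c|ccccccc}
 G& \fA_p& \fA_5& \fA_5& \fA_6& \fA_6& \fA_7& \fA_8\\
\hline
 p& p& 2& 3& 2& 5& 5& 5\\
 H& \fA_{p-1}& C_5& D_{10}& 3^2& 3^2{:}4& \PSL_3(2)& 2^3{:}\PSL_3(2)
\end{array}$
\end{table}

\begin{proof}
Lemma~\ref{lem:cyc} settles the case $n<2p$. For $p=2$, the groups
$\fA_5\cong\PSL_2(5)$ and $\fA_6\cong\PSL_2(9)$ are covered by
Lemma~\ref{lem:rank1} below. We exclude all other cases by induction on~$n$.

Let $o_m$ be the number of $H$-orbits on $m$-subsets. For $1\le m\le n/2$, the
difference $\eps_m=o_m-o_{m-1}$ is the dimension of the $H$-fixed space in the
representation labelled $(n-m,m)$. By Lemma~\ref{lem:basic}(a) it counts the
trivial $\fA_n$-composition factors of the Specht module $S^{(n-m,m)}$. For odd
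$p$ the sign module occurs there only if $p=3$ and $m=\lfloor n/2\rfloor$, a
case we shall not need. Otherwise James' theorem \cite[Thm~24.15]{Ja} gives:
\begin{quote}
 $\eps_m=1$ if each non-zero $p$-adic digit of $m$ equals the corresponding
 digit of $n+1$, and $\eps_m=0$ if not.
\end{quote}

Let $p=2$ and $n\ge7$. A group of odd order preserves a tournament. It cannot
be transitive on the triples from four or more points: some triple is not
cyclic, so the tournament would be a total order.

If $n$ is odd, then $o_1=1$ and $o_2=o_3\le2$, hence $o_2=o_3=2$. Colour the
pairs by their orbits. There is a triangle of one colour, say red, and there
is a triangle using both colours. So all triangles that are not red have
exactly one blue edge, or all have exactly two. In the first case the blue
edges form a perfect matching. In the second the red edges form two cliques of
equal size. Both are impossible for odd~$n$.

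If $n$ is even, then $H$ has two orbits on points, of odd lengths, and
$o_3\le4$. By induction and Lemma~\ref{lem:basic}(c), $H$ fixes no point. So
triples meet the orbits in four ways, and $H$ is transitive on the triples from
the longer orbit, a contradiction.

Now let $p$ be odd and $n\ge2p$. Then $o_2\le2$. If $H$ is intransitive, it
follows that $p\mid n$ and that $H$ fixes a point. By induction $n=6$, $p=3$
and $H=D_{10}$. But this subgroup has a fixed vector in the representation of
degree~9, which has defect zero. So $H$ is transitive and $p\nmid n$.

Suppose $H\le\fS_a\wr\fS_b$ is imprimitive. Then $\eps_2=1$, so $n\equiv1\pmod
p$, whence $n\ge10$ and $\eps_4=0$. On the other hand $\fS_a\wr\fS_b$ has more
orbits on 4-subsets than on 3-subsets, so $\eps_4>0$. Thus $H$ is primitive.

For $2\le m\le n-2$, the exterior power $\Lambda^m(k^n)$ is a sum of two hook
Specht modules. They are simple \cite[Thm~24.1]{Ja} and of dimension greater
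than one, so $H$ fixes no non-zero vector in them. Hence no $m$-subset has
trivial stabiliser in $H$. Nor does a point, as $H$ would then be regular of
prime degree and act freely on pairs.

Seress \cite[Thm~2]{Ser} showed that exactly 43 primitive groups not containing
$\fA_n$ have no regular orbit on subsets; their degrees are at most~32. In his
list, all groups of degree at least 6 have order divisible by~3, and those of
degree 10, 11 or 12 have order divisible by~5. Those of degree at least 13 are
smaller than the even part of $\fS_4\wr\fS_3$ (for $n\le15$), of
$\fS_4\wr\fS_4$ (for $16\le n\le22$), or of
$(\fS_4\wr\fS_4)\times\fS_4\times\fS_3$ (for $n\ge23$). Since $n\ge2p$, this
contradicts Lemma~\ref{lem:basic}(b).
\end{proof}

\section{Groups of Lie type in non-defining characteristic}   \label{sec:lie}

Let $G$ be simple of Lie type over $\FF_q$, in characteristic $r\ne p$, and let
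$e$ be the order of $q$ modulo~$p$. We regard $B_2(2)'$, $G_2(2)'$ and
${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$, and postpone the
Tits group to Section~\ref{sec:spor}. Let $B=UT$ be a Borel subgroup.

\begin{thm}   \label{thm:lie}
 If $p$ divides $|G|$, then $G$ has property $(I_p)$ precisely in the cases of
 Table~\ref{tab:lie}.
\end{thm}

\begin{table}[htb]
\caption{Groups of Lie type}   \label{tab:lie}
$\begin{array}{ccc}
 G& p& H\\
\hline
 \PSL_2(q),\ \PSU_3(q),\ \tw2B_2(q),\ {}^2G_2(q)& p\text{ divides }|G:B|& O^p(B)\\
 \PSL_2(q),\ q=2^f& p=q-1& D_{2(q+1)}\\
 \PSL_n(q),\ n\ge3& e=n& \text{end-node parabolic}\\
 \PSp_4(q),\ \PSU_4(q),\ \PSU_5(q),\ q\text{ odd}& p=2& O^2(B)\\
 \PSL_3(4)& p=3& 2^4.D_{10}\\
 \PSU_n(2),\ 4\le n\le7& p=3& [2^{(n^2-n-4)/2}].D_{10}\\
 \PSp_{2n}(2),\ n\ge3& e=2n& \GO_{2n}^+(2)\\
 \PSp_{2n}(2),\ n\ge3& e=n\text{ odd}& \GO_{2n}^-(2)
\end{array}$
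\end{table}

The following cases are called \emph{special} and are left to
Section~\ref{sub:special}:
$$\PSp_{2n}(2),\ F_4(2),\ G_2(3)\ \text{ for all }p;\qquad
  G_2(4),\ \tw3D_4(4)\ \text{ for }p=3;\qquad \tw3D_4(2)\ \text{ for }p=7.$$

\subsection{Principal subgroups}

Let $(W,S)$ be the Weyl group, with Coxeter matrix $(m_{st})$. For
$J\subseteq S$ let $P_J=Q_JL_J$ be the standard parabolic subgroup with its
Levi decomposition. Below, $L$ is one of the groups $L_J$, possibly $G$ itself,
and $B$, $U$, $W$, $S$ refer to~$L$. The \emph{chambers} are the cosets in
$L/B$. A panel of type $s$ has $q_s+1$ chambers.

The Hecke algebra $\cH=\End_{kL}(k[L/B])$ has generators $\tau_s$ satisfying
the braid relations and $(\tau_s-q_s)(\tau_s+1)=0$. Let $\ind$ be the
one-dimensional module $\tau_s\mapsto q_s$. For $X\le L$, let $M(X)$ be the
$\cH$-module of $X$-invariant functions on chambers. The operator $\tau_s+1$
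sums a function over each panel of type~$s$.

Put $B_0=O^p(B)$, the normal Hall $p'$-subgroup of $B$. We call $X\le L$
\emph{principal} if $k[L/X]$ is a summand of a direct sum of copies of
$k[L/B_0]$. If $G$ has $(I_p)$ with respect to $H$, then $H$ is principal. Part
(b) of the next lemma is essentially due to Dipper \cite{Di}.

\begin{lem}   \label{lem:principal}
 Let $X,Y\le L$ be principal.
 \begin{enumerate}[\rm(a)]
  \item For any parabolic subgroup $P$ of $L$, the image of $X\cap P$ in the
   Levi quotient of $P$ is principal.
  \item $M(X)$ is projective. It is the projective cover of $\ind$ if and only
   if $k[L/X]\cong\Phi_L$. If $M(X)$ is a quotient of $M(Y)$, then $k[L/X]$ is
   a summand of $k[L/Y]$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) Take fixed points under the unipotent radical of $P$. By Mackey's formula,
$k[L/X]$ becomes a sum of permutation modules, one of them on the cosets of the
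image of $X\cap P$. Likewise $k[L/B_0]$ becomes a sum of copies of its analogue
for the Levi quotient.

(b) The algebra $\End_{kL}(k[L/B_0])$ contains the group algebra of the
$p$-group $B/B_0$. By the Bruhat decomposition, the augmentation ideal of the
latter generates a nilpotent ideal with quotient $\cH$. So
$\Hom_{kL}(-,k[L/B])$ takes the indecomposable summands of $k[L/B_0]$
bijectively to the projective indecomposable $\cH$-modules. It takes $k[L/X]$
to $M(X)$, and $\Phi_L$ to the cover of~$\ind$.
\end{proof}

For a chamber $c$, let $U_c$ be the unipotent radical of its stabiliser and put
$R_c=X\cap U_c$. If $X$ is principal, then $|X_c|=|R_c|\,|T|_{p'}$ by~(a).
Counting the $B$-orbits on $L/X$ gives
\begin{equation}   \label{eq:index}
 |L:X|=|T|_p\sum_c|U_c:R_c|,
\end{equation}
where $c$ runs over representatives of the $X$-orbits on chambers.

\subsection{Rank one}

\begin{lem}   \label{lem:rank1}
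 Let $S=\{s\}$ and $L'=O^{r'}(L)$. If $X\le L$ is principal, then
 \begin{enumerate}[\rm(1)]
  \item $X$ is conjugate to $B_0$; or
  \item $X\ge L'$; or
  \item $L'=\SL_2(q_s)$ with $q_s=p+1$ even, and
   $X\cap L'\cong D_{2(q_s+1)}$.
 \end{enumerate}
 If $p$ divides $|L'|$, then $L$ has $(I_p)$ exactly when $p\mid q_s+1$ or $L'$
 is as in~{\rm(3)}, with respect to $B_0$ or a subgroup as in~{\rm(3)}
 respectively.
\end{lem}

\begin{proof}
If $p\mid q_s+1$, then $\cH$ is local, so $k[L/B_0]=\Phi_L$. As $k[L/X]$ has
only one trivial quotient, $X$ has the same order as $B_0$ and two orbits on
chambers. This gives~(1).

Otherwise $p$ is odd and $k[L/B_0]=\Phi_L\oplus\Psi$ with $\Psi$
indecomposable. If $X$ has $j$ orbits on chambers, then
$k[L/X]=\Phi_L\oplus\Psi^{j-1}$. Since $\dim\Phi_L\ge|T|_p$, we have
$\dim\Psi\le|T|_p\,q_s$. A non-trivial $r$-subgroup fixes just one chamber, so
by Sylow's theorem $R_c=1$ outside a single orbit. Choose $c$ with $R_c$
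largest. If $j\ge2$, then \eqref{eq:index} yields
$$|U_c:R_c|+(j-1)q_s\le q_s+1+(j-2)q_s.$$
So $R_c=U_c$, and we are in case~(1).

To treat $j=1$ we compute $\dim\Phi_L$. Put $u=|T\cap L'|_p$. For each
$\theta\in\Irr(B/B_0)$, the induced character $\theta^L$ agrees with $1_B^L$ on
$p$-regular elements, so $\langle\Phi_L,\theta^L\rangle=1$. Exactly $|T|_p/u$
of the $\theta$ are trivial on $T\cap L'$. These extend to linear characters of
$L$ of $p$-power order, which occur in $\Phi_L$. As $s$ inverts the Sylow
$p$-subgroup of $T\cap L'$, the other $\theta$ fall into pairs
$\{\theta,\theta^s\}$, each giving one irreducible character of degree $q_s+1$.
Hence, if $j=1$,
$$|U_c:R_c|=\frac{\dim\Phi_L}{|T|_p}=\frac{q_s+1}{2}-\frac{q_s-1}{2u}.$$
For $u=1$ we get $R_c=U_c$ and case~(2). For $u\ge3$ the right-hand side lies
strictly between $q_s/3$ and $q_s$. So $|R_c|=2$, and then $u=q_s-1$. This
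forces $L'=\SL_2(q_s)$ with $q_s=2^f$, and the prime power $2^f-1$ must be a
prime. Now $L=L'\times Z(L)$ and $|X|=2(q_s+1)|T|_{p'}$, which gives~(3).
Conversely, $D_{2(q_s+1)}\times O_{p'}(Z(L))$ is then a $p'$-subgroup of index
$\dim\Phi_L$.
\end{proof}

This proves Theorem~\ref{thm:lie} in rank one.

\subsection{Rank two}

Let $X\le L$ be principal, with $L$ of any rank. By
Lemmas~\ref{lem:principal}(a) and~\ref{lem:rank1}, the $X$-orbits either leave
a panel of type $s$ in one piece, or cut it into pieces of sizes $1$ and $q_s$.
In the first case we say that $s$ is \emph{flat} at the chambers of the panel.
The flat is \emph{full} or \emph{dihedral} according as case (2) or (3) of
Lemma~\ref{lem:rank1} holds. In the second case $s$ is an \emph{ascent} at the
single chamber and a \emph{descent} at the others, whose orbit is $q_s$ times
as long. We refer to these three possibilities as the \emph{slope} of $s$ at a
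chamber.

Apart from $\tw3D_4(2)$ with $p=7$, a dihedral flat can only exist if $p$
divides the order of every rank one group $L'$. There are then no full flats.

Call $X$ \emph{standard of type $J$} if it stabilises a residue $\cR$ of
type~$J$, is transitive on $\cR$, and contains the unipotent radical of the
stabiliser $P$ of~$\cR$. Then $X$ and $P$ have the same orbits on chambers,
described by the double cosets $W_Jw$. In particular:
\begin{itemize}
 \item the chambers without descents are those of $\cR$, and $J$ is the set of
  flats at each of them;
 \item so all slopes are determined by one such chamber and its flats;
 \item if $s$ is an ascent at $c$, then $R_c$ contains a simple root subgroup
  of $U_c$ of type~$s$.
\end{itemize}

\begin{lem}   \label{lem:rank2}
 Let $S=\{s,t\}$, $m=m_{st}$, and let $X\le L$ be principal. If $m\le4$, assume
 that $L$ is not of type $B_2(2)$. If $m\ge6$, assume that the case is not
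 special and that $L=G$ has $(I_p)$ with respect to~$X$. Then $X$ is standard.
\end{lem}

\begin{proof}
We may assume that $X$ is intransitive on chambers, so no chamber has two
flats. The commutator relations show that $U/[U,U]$ is the direct product of
the abelianisations of the two simple root subgroups. This fails in rank two
only for $B_2(2)$, $G_2(2)$, $G_2(3)$ and $\tw2F_4(2)$; see
\cite[Lemma~7]{Ho}.

Call a linear character of $U$ \emph{regular} if it is non-trivial on both
factors. For a character $\chi$ of $L$, let $\gamma(\chi)\ge0$ be the average
multiplicity of the regular characters in $\chi|_U$. As in \eqref{eq:index},
\begin{equation}   \label{eq:gamma}
 \gamma(\pi_X)=|T|_p\sum_c\rho_c,
\end{equation}
where $\rho_c$ is the proportion of regular characters of $U_c$ that are
trivial on~$R_c$.

Put $\kappa=1$ if $X$ has no flats, $\kappa=0$ if it has a full flat, and
$\kappa=(p-1)/2p$ otherwise. The last number is the proportion of non-trivial
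characters of $\FF_{p+1}$ that vanish on a given subgroup of order~2. A chamber
$c$ without ascents has a descent, and $R_c$ projects trivially to the
corresponding factor. Looking at the other factor, we find $\rho_c\ge\kappa$.

We compare $X$ with a standard subgroup $Y$. If there are no flats, let
$Y=B_0$. Otherwise choose a flat panel, full if possible. Let $Y$ be the
preimage, in the stabiliser of this panel, of the subgroup that $X$ induces in
the Levi quotient. Then $Y$ is principal and standard. It has one orbit without
ascents, which contributes $\kappa$ to the sum in \eqref{eq:gamma}, and its
other orbits contribute~0. So $\gamma(\pi_Y)=|T|_p\,\kappa$.

If two $X$-orbits $O,O'$ meet a panel of type $s$, then $(\tau_s+1)1_O$ is a
non-zero multiple of $1_O+1_{O'}$. So $M(X)$ is generated by the characteristic
function of any orbit. Taking the orbit through the chosen panel shows that
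$M(X)$ is a quotient of $M(Y)$. By Lemma~\ref{lem:principal}(b),
$\Psi=\pi_Y-\pi_X$ is a projective character or zero. A longest orbit of $X$
has no ascents, so it alone contributes at least $\kappa$. We conclude that
\begin{equation}   \label{eq:zero}
 \gamma(\Psi)=0,\qquad\text{and $\rho_c=0$ outside one longest orbit.}
\end{equation}

Let $c$ lie in a shortest orbit. It has no descents, hence has an ascent, and
so $\rho_c=0$. If $c$ has no dihedral flat, then $R_c$ projects onto both
factors. Any non-trivial linear character of $U_c$ that is trivial on $R_c$
would then be regular. Hence $R_c=U_c$. By Tits' lemma (see
\cite[\S2.6]{GLS}), $X$ lies between $O^{r'}(P)$ and $P$ for some parabolic
subgroup $P$, so $X$ is standard.

Now let $s$ be a dihedral flat at $c$. If $m\ge6$, then $q=p+1\ge8$, as the
case is not special. So $|G:B|\equiv|W|\not\equiv0\pmod p$. Then $\ind$ is
projective and $M(X)=\ind$, contrary to intransitivity. Thus $m\le4$. There are
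no full flats, so we may construct $Y$ from the $s$-panel of~$c$.

The $X$-orbits form a path $O_0,\dots,O_{j-1}$ with $c\in O_0$, joined
alternately by panels of types $t$ and $s$. Here $2\le j\le\dim M(Y)=m$. An
orbit with two descents would contribute $1>\kappa$ to \eqref{eq:gamma}, so the
lengths increase along the path:
$$|L:B|=|O_0|\,(1+q_t+q_tq_s+\cdots)\qquad(j\text{ terms}).$$
If $j=m$, then $|O_0|=q_s+1$. So $O_0$ is a panel and $X\le Y$. As
$|X|\ge|Y|$, we get $X=Y$.

It remains to exclude $j<m$. In that case $\Psi$ contains a non-trivial
constituent of $1_{P_s}^L$. For $m\le3$ there is only one, and $j=1$ follows.
So $m=4$ and $|L:B|=(1+q_s)(1+q_t)(1+q_sq_t)$. Also $q_s\equiv1$ and
$q_t\equiv\pm1\pmod p$. If $q_t\equiv-1$, then both $j=2$ and $j=3$ make
$|O_0|$ divisible by $p$, although $X$ is a $p'$-group.

So $q_t\equiv1$, and $L$ is of type $B_2(q)$ or $\tw2A_3(q)$ with $q=p+1$. Then
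$\Irr(B/B_0)$ contains the reflection representation of $W$ over $\FF_p$.
Choose $\theta$ in it with stabiliser $\langle t\rangle$, and extend it to a
linear character of $L_t$ of order~$p$. Let $\St$ be the Steinberg character of
$L_t$, and let $R$ denote Harish-Chandra induction to $L$. Then
$\chi=R(\theta\St)$ is irreducible and $\gamma(\chi)=1$. Every non-trivial
constituent of $1_{P_s}^L$ occurs in $R(\St)$, since otherwise $\tau_t$ would
act as $q_t$ on its Hecke module. Finally, $\chi$ and $R(\St)$ agree on
$p$-regular elements. So $\langle\Psi,\chi\rangle=\langle\Psi,R(\St)\rangle>0$,
contradicting \eqref{eq:zero}.
\end{proof}

\subsection{Arbitrary rank}

\begin{prop}   \label{prop:global}
 Let $X\le L$ be principal. If $X$ induces a standard subgroup on each residue
 of rank two, then $X$ is standard.
\end{prop}

\begin{proof}
Let $c$ lie in a shortest orbit, let $I$ be its set of flats, and let $\cR$ be
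its residue of type $I$, with stabiliser $P$. Slopes are constant on orbits, so
$\cR$ lies in the orbit of~$c$. Thus $X$ and $P$ have the same slopes at the
chambers of~$\cR$.

We extend this to every chamber $d$ by induction on its distance from $\cR$.
For $d\notin\cR$, let $t$ be a descent for $P$ at $d$, and let $s\ne t$ be
arbitrary. In the $\{s,t\}$-residue of $d$, take a chamber $d_0$ nearest to
$\cR$. It is nearer than $d$, and neither $s$ nor $t$ is a descent for $P$
at~$d_0$. By induction $X$ and $P$ have the same slopes at $d_0$. Both induce
standard groups on the residue, so their slopes agree throughout it, and in
particular at~$d$.

So $\cR$ is the set of chambers without descents for $X$, whence $X\le P$. The
slopes determine the orbit lengths, so $X$ and $P$ have the same orbits. Then
$Y=O_r(P)X$ is principal with $M(Y)=M(X)$, and $X=Y$ by
Lemma~\ref{lem:principal}(b).
\end{proof}

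\begin{cor}   \label{cor:H}
 Let $G$ have rank at least two and property $(I_p)$ with respect to $H<G$, in
 a case that is not special. Then $H$ is standard of some type $I\ne S$, and
 $p\nmid|P_I:B|$. If all $m_{st}\le4$, then either
 \begin{enumerate}[\rm(1)]
  \item $p\nmid q^2-1$, and $H$ is conjugate to $P_I$; or
  \item $p\mid q^2-1$, and $I$ consists of pairwise non-adjacent dihedral
   flats.
 \end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:rank2} and Proposition~\ref{prop:global}, $H$ is standard.
The size $|P_I:B|$ of its shortest orbit is prime to $p$. Two adjacent dihedral
flats would give a chamber-transitive $p'$-group of inner-diagonal
automorphisms of $A_2(p+1)$, $B_2(p+1)$ or $G_2(p+1)$. But over a field of even
order at least~4, such a chamber-transitive group contains the simple group, by
Seitz's theorem \cite[Thm~A]{Se}. If all flats are full, then $H$ contains a
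conjugate of $O^{r'}(P_I)$. Hence $I\ne S$.

Now let all $m_{st}\le4$. If $p\mid q^2-1$, there are no full flats. Otherwise
there are no dihedral flats and $p\nmid|T|$.
\end{proof}

\subsection{The Hecke algebra}

Call a vector in an $\cH$-module \emph{$J$-fixed} if $\tau_sv=q_sv$ for all
$s\in J$. We consider the condition
\begin{equation}   \tag{$*$}
 \text{$\ind$ is the only simple $\cH$-module with a non-zero $J$-fixed
  vector.}
\end{equation}
Suppose $G$ has $(I_p)$ with respect to $H\le P_J$. Then $Q_J\le H$ by
Lemma~\ref{lem:basic}(b). So $M(H)$ is induced from a module for the parabolic
subalgebra $\cH_J$ that maps onto $\ind$. As $M(H)$ has simple head, $(*)$
holds. Conversely, if $X$ is principal and standard of type $J$, then $M(X)$ is
induced from $\ind$. So $(*)$ implies that $G$ has $(I_p)$ with respect to~$X$.

The reflection module $V$ of $\cH$ (see \cite{CIK}) has a basis $(v_s)_{s\in
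S}$ with $\tau_sv_t=q_sv_t-c_{st}v_s$. Here $c_{ss}=q_s+1$, and $c_{st}=0$ if
$m_{st}=2$. For $m_{st}=3,4,6,8$, the product $c_{st}c_{ts}$ is respectively
$$q_s,\qquad q_s+q_t,\qquad q_s+q_t\pm\sqrt{q_sq_t},\qquad
  q_s+q_t\pm\sqrt{2q_sq_t},$$
where either sign gives a module. Put $C=(c_{st})$ and
$[n]_x=1+x+\dots+x^{n-1}$. Expanding along an end node gives the following
determinants, where $\varphi_i$ is the $i$th cyclotomic polynomial at~$q$:
$$\begin{array}{c|ccc}
 W& A_{n-1}& B_n& F_4\\ \hline
 \det C& [n]_x& 1+x^{n-1}y& 1-xy+x^2y^2
\end{array}$$
$$\begin{array}{c|cccc}
 W& D_n& E_6& E_7& E_8\\ \hline
 \det C& (1+q)(1+q^{n-1})& \varphi_3\varphi_{12}& \varphi_2\varphi_{18}&
  \varphi_{30}
\end{array}$$
Here $x$ and $y$ are the values of $q_s$; in type $B_n$, $y$ belongs to the
single node beyond the double bond. Each determinant divides the corresponding
index $|L:B|$. Equations below are read in~$k$.

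\begin{lem}   \label{lem:hecke}
 Let $W$ be irreducible, and let $J\ne S$ satisfy $(*)$.
 \begin{enumerate}[\rm(a)]
  \item $\det C=0$, and all $m_{st}\le4$.
  \item If $c_{st}c_{ts}\ne0$ on all edges and $p\nmid|P_J:B|$, then $J$ omits
   only one node.
  \item If moreover $W$ has type $A_{n-1}$, then this is an end node, and $n$
   is least with $[n]_x=0$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) $V$ has a non-zero $J$-fixed vector, so $\ind$ is a composition factor
of~$V$. Hence the product of all the $q_s^{-1}\tau_s$, in any order, fixes a
non-zero vector. Each factor changes only its own coordinate, so this vector
lies in $\ker C$. If $m_{st}\ge6$, then $\det C=1+q_sq_t\mp z$ vanishes for
both signs, where $z$ is a power of~$r$. This forces $p=2$, but then $\det C$
is odd.

(b) We may assume $|S|\ge2$. A submodule not contained in $\ker C$ contains
some $v_s$, and hence all of them. So $V/\ker C$ is simple, and it is not
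$\ind$. By $(*)$, all $J$-fixed vectors lie in $\ker C$.

Take $t\notin J$ and a $J$-fixed vector $v\ne0$ supported on $J\cup\{t\}$. The
principal minors of $C$ indexed by subsets of $J$ divide $|P_J:B|$, so they are
non-zero. Therefore each connected component of the support of $v$ contains
$t$, and the support is connected. The diagram is a tree, so a node outside the
support and adjacent to it has only one neighbour in it. This is incompatible
with $Cv=0$. Thus $S=J\cup\{t\}$.

(c) Let $d$ be least with $[d]_x=0$, and let $W_J=\fS_a\times\fS_{n-a}$. Then
$d\mid n$ and $a,n-a<d$, so $d=n$. The module induced from $\ind$ for
$\fS_{n-1}$ is therefore projective, of dimension~$n$. By $(*)$ it maps onto
the module induced from $\ind$ for $W_J$. So $\binom na\le n$.
\end{proof}

If the diagram has a double bond, let $S'$ be the set of nodes on one side of
it. Sending $\tau_s$ to $q_s$ for $s\notin S'$ maps $\cH$ onto $\cH_{S'}$,
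which is of type~$A$. So $(*)$ passes to the subset $J\cap S'$ of~$S'$.

\begin{proof}[Proof of Theorem~\ref{thm:lie} in the cases that are not special]
Let $G$ have rank at least two, and let $H$ and $I$ be as in
Corollary~\ref{cor:H}. By Lemma~\ref{lem:hecke}(a), all $m_{st}\le4$.

First suppose that $q_s+q_t=0$ on a double bond. Then $p=2$, or $G$ is twisted
and $p\mid q+1$. A node with $q_s=-1$ is never flat. So by
Lemma~\ref{lem:hecke}(b), a side $S'$ with parameter $-1$ is a single node.

For $p=2$ this leaves $W=B_2$ and $H=O^2(B)$, that is, $G=\PSp_4(q)$,
$\PSU_4(q)$ or $\PSU_5(q)$. These are examples, since $\cH=kW$ is local.

For odd $p$ it leaves the unitary groups, of rank $n\ge2$ say. Here $x=1$ and
$y=-1$, and the other side $S'$ has type $A_{n-1}$. Either $I=S'$, or
Lemma~\ref{lem:hecke}(c) gives $n=p$ and $|I|=n-2$. As no two nodes of $I$ are
adjacent, either $n=2$, or $n=p=3$. In both cases $|I|=1$, so $q^2=p+1$. Thus
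$q=2$, $p=3$, and $G$ is one of $\PSU_4(2),\dots,\PSU_7(2)$. Conversely, $\cH$
is then the wreath product of a two-dimensional local algebra with $\fS_n$. Its
only simple modules are the trivial and sign modules of $\fS_n$, so $(*)$
holds.

From now on $c_{st}c_{ts}\ne0$ on all edges, so $I=S\setminus\{t\}$ for
some~$t$.

In type $A_{n-1}$, $t$ is an end node and $n$ is least with $[n]_q=0$. In case
(1) of Corollary~\ref{cor:H} this means $e=n$, which gives an example by
Lemma~\ref{lem:cyc}. In case (2) it means $n=p=3$ and $q=4$. This is an example
too, as $\cH=k\fS_3$ has only the trivial and sign modules.

If there is a double bond, apply Lemma~\ref{lem:hecke}(a) both to $S$ and to
the side containing~$t$. In type $B_n$ we get $x^{n-1}y=-1$, and either $x^n=1$
or $t$ is the node with parameter $y=-1$. In the latter case $x^{n-1}=1$, while
$[i]_x\ne0$ for $i\le n$ because $p\nmid|P_I:B|$; so $x=1$. In type $F_4$ we
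may assume $[3]_x=0$. Then $\det C=0$ gives $y^3=-1$. If $y\in\{x,x^2\}$ this
forces $p=2$, and if $x=y^2$ it forces $p=3$ and $y=-1$. In every case $x+y=0$,
which has been dealt with.

Finally let $W$ be of type $D_n$ or $E_n$. Case (2) of Corollary~\ref{cor:H}
could only occur for $D_4$ with $q=p+1$, but there $\det C=4\ne0$. So $H$ is a
maximal parabolic $p'$-subgroup. In type $E_n$ this excludes $e\le6$, so
$\det C=0$ makes $e$ the Coxeter number. In type $D_n$ we have $e=2i$ with
$(n-1)/i$ an odd integer. If $n-1\ge3i$, then each maximal Levi subgroup
involves $A_{2i-1}$ or $D_{i+2}$, and so has order divisible by $p$. Hence $e$
is again the Coxeter number. Now the Sylow $p$-subgroups are cyclic. As $G$ has
no 2-transitive action, Lemma~\ref{lem:cyc} gives a contradiction.
\end{proof}

\subsection{The special cases}   \label{sub:special}

\begin{prop}   \label{prop:Sp}
 Theorem~\ref{thm:lie} holds for $G=\PSp_{2n}(2)$, $n\ge3$.
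\end{prop}

\begin{proof}
The groups $\GO_{2n}^\pm(2)$ are the stabilisers in the two 2-transitive
actions of $G$. They are $p'$-groups exactly for the primes listed in
Table~\ref{tab:lie}, and so give those examples.

Conversely, let $G$ have $(I_p)$ with respect to $H$. Let $N$ be the natural
module. By points and lines we mean totally isotropic subspaces of dimensions 1
and~2. Let $s_i$ be the type of panel in which the $i$-dimensional subspace
varies.

The two non-trivial constituents of the permutation character on points
correspond to the reflection modules of $\cH$ and of its quotient of type
$A_{n-1}$. Their determinants are $2^n+1$ and $2^n-1$. By
Lemma~\ref{lem:principal}(b) and Brauer reciprocity, the multiplicity of either
constituent in $\pi_H$ is that of $\ind$ in its reflection module. This is
$\dim\ker C$, which is at most 1 as the diagrams are paths. So $H$ has two
orbits on points if $p\mid4^n-1$, and one otherwise.

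Let $c$ be a chamber in a shortest orbit. Suppose that $a$ of the types
$s_1,\dots,s_{n-2}$ are not flat at $c$. We claim that $H$ has at least $a+1$
orbits on points. Proposition~\ref{prop:global} applies to the residues of $c$
of types $S\setminus\{s_n\}$ and $S\setminus\{s_{n-1}\}$. For $1\le i\le n-1$,
let $d$ be a chamber at distance $s_{i-1}\cdots s_1$ from $c$, and let $v$ be
its point. As $d$ lies in both residues, its only possible descent is~$s_1$.

So $R_d$ fixes no neighbour of $d$ through $v$. The chambers fixed by a group
form a convex set, so $R_d$ fixes no other chamber through $v$ at all. It is
thus a self-normalising 2-subgroup of $H_v$, hence a Sylow subgroup. Now
$|R_c:R_d|=2^l$, where $l<i$ is largest such that $s_l$ is not flat at $c$, or
$l=0$ if there is none. This takes $a+1$ values, and the claim follows.

If $H$ is transitive on points, then $a=0$, so $\GL_{n-1}(2)$ is a $p'$-group.
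As also $e\ne n$, we have $e>n$, and the Sylow $p$-subgroups are cyclic. By
Lemma~\ref{lem:cyc}, $H=\GO_{2n}^\pm(2)$, which is not transitive on points. So
$H$ has two orbits on points, and $p\mid4^n-1$.

If $p=3$, there are no flats, so $n=3$. Then $|H|$ divides $2^9\cdot35$ and is
at least $2^9$, which forces $O_2(H)\ne1$. So $H$ fixes a non-zero totally
isotropic subspace. Having only two orbits on points, it fixes a maximal one
and is transitive on its points. But it induces a 2-group there, a
contradiction.

So $p\ge5$. The permutation character on lines exceeds that on points by the
characters labelled $(n-2,2;-)$ (if $n\ge4$), $(n-2,1;1)$ and $(n-2;2)$; see
\cite[Ch.~6]{GP}. The central element $\tau_{w_0}$ acts on the module labelled
$(\lambda;\mu)$ as $2^{n(n-1)/2}$ times a product over boxes. A box of content
$b$ contributes $2^{b+1}$ in $\lambda$ and $-2^b$ in $\mu$ (see
\cite[\S10.1]{GP}). Relative to $\ind$, the three scalars are $2^{2-2n}=4$,
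$-2^{1-2n}=-2$ and~$4$. None equals 1, so these characters do not occur in
$\pi_H$. Hence $H$ has two orbits on lines as well.

Let $\Delta$ be an orbit on points. Lines meet $\Delta$ in at most two
different numbers of points. These numbers cannot be $0$ and $3$, by
connectedness. They cannot be $1$ and $2$, since every 2-colouring of the Fano
plane has a monochromatic line.

If they are $0$ and $1$, then $\Delta$ consists of pairwise non-orthogonal
vectors, and their Gram matrix shows $|\Delta|\le2n+1$. There are then too few
sums of two of them to fill the other orbit. So $\Delta\cup\{0\}$ is a subspace
of dimension at most~2, and $\Delta^\perp$ yields a third orbit. Passing to the
complement excludes $2$ and $3$. We may therefore choose $\Delta$ to meet every
line evenly.

The characteristic function $f:N\to\FF_2$ of $\Delta$ is now additive on
orthogonal pairs. For a non-orthogonal pair $u,v$, the value $f(u+v)+f(u)+f(v)$
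is unchanged when we add to $v$ either $u$ or a vector orthogonal to both. By
symmetry it is the same for all such pairs. If $f$ were linear, $H$ would fix a
point and have three orbits. So $f$ is a quadratic form polarising to the
symplectic form, and $H\le\GO_{2n}^\pm(2)$. By the cases already proved,
$\OO_{2n}^\pm(2)$ has $(I_p)$ for a prime $p\ge5$ dividing $4^n-1$ only if it
is a $p'$-group. So $H=\GO_{2n}^\pm(2)$ by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:lie}]
The five remaining groups have no 2-transitive action, so we may assume that
the Sylow $p$-subgroups are not cyclic. Then $p=2$ for $G_2(3)$, and $p\le7$
for $F_4(2)$, where $\det C=13$. By Lemma~\ref{lem:hecke}(a), $H$ lies in no
proper parabolic subgroup. Also $|H|\ge|U|$. In $G_2(3)$, $G_2(4)$,
$\tw3D_4(2)$ and $\tw3D_4(4)$, no other maximal subgroup has a $p'$-subgroup
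that large \cite{Atlas,Kl}.

In $F_4(2)$, the non-parabolic maximal subgroups of order at least $2^{24}$ are
$\PSp_8(2)$, $\OO_8^+(2){:}\fS_3$, $\tw3D_4(2){:}3$ and $\tw2F_4(2)$; see
\cite{NW}. The first two do not have $(I_p)$. The orders of the last two have
$3'$-part less than $2^{24}$. They are also smaller than a parabolic
$5'$-subgroup of order $63\cdot2^{24}$ and a parabolic $7'$-subgroup of order
$45\cdot2^{24}$.
\end{proof}

\section{Sporadic groups}   \label{sec:spor}

\begin{thm}   \label{thm:spor}
 Let $G$ be a sporadic group or the Tits group, let $p$ divide $|G|$, and
 assume $(G,p)\ne(J_4,11)$. Then $G$ has property $(I_p)$ precisely in the
 cases of Table~\ref{tab:spor}.
\end{thm}

\begin{table}[htb]
\caption{Sporadic groups and the Tits group}   \label{tab:spor}
\small
$\begin{array}{c|cccccccc}
 G& M_{11}& M_{22}& M_{23}& HS& Co_3& J_2& He& \tw2F_4(2)'\\
\hline
 p& 11& 11& 23& 11& 23& 5& 7& 5\\
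 H& M_{10}& \PSL_3(4)& M_{22}& \PSU_3(5){:}2& McL{:}2& \PSU_3(3)&
  \PSp_4(4){:}2& \PSL_3(3){:}2
\end{array}$
\end{table}

\begin{proof}
We take character values from \cite{Atlas}, permutation characters from
\cite{Atlas,BL}, and maximal subgroups from \cite{Atlas,Wi}.

If $p^2\nmid|G|$, Lemma~\ref{lem:cyc} gives the first five entries and no
others. For the last three entries, $\pi_H$ is respectively
$$1+36+63,\qquad 1+51_a+51_b+680+1275,\qquad 1+351+624_a+624_b.$$
The degree of $\Phi_G$ is divisible by $|G|_p$. In the last case $\Phi_G$ is
also invariant under the outer automorphism, which swaps $624_a$ and $624_b$.
No proper subsum containing 1 meets these conditions, so $\Phi_G=\pi_H$.

Now suppose that $p^2$ divides $|G|$ and that $(G,p)$ is a further example,
with $|G|$ minimal. Call a maximal subgroup \emph{admissible} if its index is
divisible by $p$ and none of its composition factors is ruled out by
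Theorem~\ref{thm:alt}, Theorem~\ref{thm:lie} or minimality. By
Lemma~\ref{lem:basic}(c), $H$ lies in an admissible subgroup. Call a
$p'$-subgroup \emph{small} if it is smaller than a Sylow subgroup of $G$ for
some prime other than~$p$. By Lemma~\ref{lem:basic}(b), $H$ is not small. For
$p=3$ and $G$ one of
$$M_{24},\quad Ly,\quad Th,\quad Co_1,\quad J_4,\quad B,\quad M,$$
all $3'$-subgroups of admissible subgroups are small. Every other pair $(G,p)$
appears in Table~\ref{tab:z} or Table~\ref{tab:A}.

\begin{table}[htb]
\caption{Cases excluded by a second prime $z$}   \label{tab:z}
\footnotesize
$\begin{array}{cccrr|cccrr}
 G& p& z& \chi(1)& n& G& p& z& \chi(1)& n\\
\hline
 \tw2F_4(2)'& 3& 13& 675& 1755& Fi_{22}& 5& 13& 3080& 3510\\
 M_{12}& 3& 11& 54& 66& HN& 3& 19& 8910& 1140000\\
 M_{22}& 3& 11& 21& 22& Th& 5& 31& 30875& 143127000\\
 J_2& 3& 7& 90& 280& Fi_{23}& 5& 23& 30888& 31671\\
 HS& 3,5& 11& 175& 176& Co_1& 5& 13& 17250& 98280\\
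 J_3& 3& 19& 1215& 6156& Co_1& 7& 23& 27300& 46621575\\
 He& 2& 17& 6272& 8330& Fi_{24}'& 5,7& 29& 57477& 306936\\
 Ru& 3& 29& 3276& 4060& B& 5,7& 31& 9458750& 13571955000\\
 Ru& 5& 13& -& -& M& 11& 47& 18538750076& -\\
 Suz& 5& 11& 780& 1782& M& 13& 71& 842609326& -\\
 Co_3& 5& 23& 275& 276& Co_2& 5& 23& 275& 2300
\end{array}$
\end{table}

In Table~\ref{tab:z}, the prime $z$ divides $|G|$ exactly once, and the
projective cover of the trivial module in characteristic $z$ has character
$1+\chi$. To identify $\chi$, use the permutation character of degree $n$. Its
point stabiliser is a $z'$-group, and its constituents of degree other than
$\chi(1)$ have degree $0$ or $1$ modulo~$z$. For $M$, use instead the symmetric
square of the character of degree $196883$. For $Ru$ with $z=13$, it is enough
that the characters of degree $-1$ modulo 13 in the principal block have degree
$27000$, $91350$ or $102400$.

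In each case $\chi$ lies outside the principal $p$-block. Usually this is
because it has $p$-defect at most one. For $(He,2)$, $(HS,3)$, $(HN,3)$,
$(Fi_{23},5)$ and $(B,5)$, use the central character on a class of involutions.
For $(Fi_{24}',5)$, use the transpositions of $Fi_{24}$.

If $z\nmid|H|$, then $\pi_H$ is projective in characteristic $z$ and contains
$\chi$, contrary to Lemma~\ref{lem:basic}(a). So $z$ divides $|H|$. But in each
case the $p'$-subgroups of admissible subgroups that have order divisible by
$z$ are small.

\begin{table}[htb]
\caption{Cases excluded by a $p'$-subgroup $A$}   \label{tab:A}
\footnotesize
$\begin{array}{ccc|ccc}
 G& A& K\text{ or }\chi(1)& G& A& K\text{ or }\chi(1)\\
\hline
 \multicolumn{6}{c}{p=2}\\
\hline
 M_{11}& 11{:}5& 16& O'N& 7^{1+2}{:}3& \PSL_3(7)\\
 M_{12}& 11{:}5& M_{11}& Co_2& 3^{1+4}{:}5& McL\\
 J_1& 19{:}3& 56& Fi_{22}& 3^{3+3}{:}13{:}3& \OO_7(3)\\
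 M_{22}& 11{:}5& 70& HN& [5^6]& 3424256\\
 J_2& 5^2{:}3& 160& Ly& 5^{1+4}{:}3^2& 43110144\\
 M_{23}& 23{:}11& 896& Th& [3^{10}]& 30507008\\
 HS& 5^{1+2}& 896& Fi_{23},\,B& [3^{10}].13{:}3& [3^{10}].\PSL_3(3)\\
 J_3& [3^5]& 1920& Co_1& 3^6{:}11{:}5& 3.Suz\\
 M_{24}& 23{:}11& M_{23}& J_4& 11^{1+2}{:}15& 1981808640\\
 McL& 3^{1+4}{:}5& 9856& Fi_{24}'& [3^{15}].5& [3^{13}].\PSL_3(3)\ \dagger\\
 Ru& 29{:}7& 118784& M& [3^{18}].11{:}5& 3^{1+12}.2Suz\\
 Suz,\,Co_3& 3^5{:}11{:}5& 3^5{:}M_{11}\\
\hline
 \multicolumn{6}{c}{p=3}\\
\hline
 M_{11}& 11{:}5& 45& Co_3& 5^{1+2}{:}8{:}2& HS\\
 M_{23}& 2^4{:}5{:}4& M_{22}& Co_2& [2^{15}].5{:}4& 2^{10}{:}M_{22}{:}2\\
 McL& 5^{1+2}{:}8& 5103& Fi_{22}& [2^{14}].5{:}4& 2^{10}{:}M_{22}\\
 He& 2^6{:}5{:}4& 2^6{:}3.\fS_6& Fi_{23}& [2^{15}].5{:}4& 2^{11}.M_{23}\\
 Suz& [2^{11}].D_{10}& G_2(4)\ \dagger& Fi_{24}'& [2^{17}].5{:}4& 2^{11}.M_{24}\\
 O'N& 7^{1+2}{:}2^2& \PSL_3(7)\\
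\hline
 \multicolumn{6}{c}{p=5}\\
\hline
 McL& 3^{1+4}{:}2\fS_4& \PSU_4(3)& Ly& 3^{2+4}{:}2\fA_4.D_8& 53765625\\
 He& 2^{1+6}.\PSL_3(2)& 2057& M& [2^{39}].(\PSL_3(2)\times[216])&
  [2^{35}].(M_{24}\times\fS_3)\ \dagger\\
 HN& \PSU_3(8){:}3& 656250\\
\hline
 \multicolumn{6}{c}{p=7}\\
\hline
 O'N& 3^4{:}2^{1+4}D_{10}& 175616& M& [2^{35}].(M_{12}{:}2\times\fS_3)&
  [2^{35}].(M_{24}\times\fS_3)\\
 Th& 2^{1+8}.(\fA_6\times3).2& 2^{1+8}.\fA_9
\end{array}$
\end{table}

In Table~\ref{tab:A}, $A$ is a $p'$-subgroup of $G$, and no admissible subgroup
contains a larger one. This is read off from the lists of maximal subgroups of
$G$ and of the composition factors involved. For $p=2$, $A$ is simply a largest
subgroup of odd order. By Lemma~\ref{lem:basic}(b), $G$ would have $(I_p)$ with
respect to~$A$. The last column refutes this in one of two ways.

If it names a subgroup $K$ without a dagger, then $A\le K$ and $K$ has a
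composition factor without $(I_p)$. This contradicts Lemma~\ref{lem:basic}(c).
For the three entries with a dagger, $\dim\Phi_K$ is $80$, $10206$ and $2025$
respectively, by the tables for $\PSL_3(3)$, $G_2(4)$ and $M_{24}$ in
\cite{JLPW}. So $|K|/\dim\Phi_K>|A|$, contradicting Lemma~\ref{lem:basic}(b).

If it gives a number, this is the degree of a character $\chi$ that has no
trivial constituent modulo $p$ but has $\langle\chi|_A,1_A\rangle>0$. This
contradicts Lemma~\ref{lem:basic}(a). We check the two conditions in turn.

The character $\chi$ is irreducible of defect zero, with five exceptions. For
$J_2$, $HS$ and $Ru$ it is irreducible and vanishes on a 2-central involution,
so it lies outside the principal block. For $M_{22}$ it is an irreducible
Brauer character \cite{JLPW}. For $He$ it is $51_a+51_b+680+1275$. Here the
first two constituents stay irreducible modulo 5 by \cite{Jan}, and the others
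have defect at most one.

For $He$ the scalar product is positive since $A$ is intransitive on the $2058$
points. For $(HN,5)$, $\pi_A$ is multiplicity-free and contains $\chi$; see
\cite{BL}. For $M_{11}$, $J_1$, $M_{22}$, $J_2$, $M_{23}$ and $(McL,2)$ we sum
$\chi$ over~$A$. In the last case, for instance, this gives
$$(9856-2\cdot80-240\cdot8+324\cdot6)/1215=8.$$
In all other cases the real part of $\chi$ exceeds $-\chi(1)/|A|$ on every
element whose order divides $|A|$, which suffices. The closest case is
$(Ly,5)$, where the least value is $-375$ and $|A|=139968$.
\end{proof}

Theorems~\ref{thm:alt}, \ref{thm:lie} and~\ref{thm:spor} together prove
Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BGLPS}
{\sc J. Bamberg, M. Giudici, M. W. Liebeck, C. E. Praeger and J. Saxl}, The
 classification of almost simple $\frac32$-transitive groups. \emph{Trans.
 Amer. Math. Soc. \bf365} (2013), 4257--4311.

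\bibitem{BL}
{\sc T. Breuer and K. Lux}, The multiplicity-free permutation characters of the
 sporadic simple groups and their automorphism groups. \emph{Comm. Algebra
 \bf24} (1996), 2293--2316.

\bibitem{Ca}
{\sc P. J. Cameron}, Finite permutation groups and finite simple groups.
 \emph{Bull. London Math. Soc. \bf13} (1981), 1--22.

\bibitem{Atlas}
{\sc J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson},
 \emph{Atlas of Finite Groups}. Oxford University Press, 1985.

\bibitem{CIK}
{\sc C. W. Curtis, N. Iwahori and R. Kilmoyer}, Hecke algebras and characters
 of parabolic type of finite groups with $(B,N)$-pairs. \emph{Publ. Math.
 IH\'ES \bf40} (1971), 81--116.

\bibitem{CKS}
{\sc C. W. Curtis, W. M. Kantor and G. M. Seitz}, The 2-transitive permutation
 representations of the finite Chevalley groups. \emph{Trans. Amer. Math. Soc.
 \bf218} (1976), 1--59.

\bibitem{Di}
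{\sc R. Dipper}, On quotients of Hom-functors and representations of finite
 general linear groups~I. \emph{J. Algebra \bf130} (1990), 235--259.

\bibitem{GP}
{\sc M. Geck and G. Pfeiffer}, \emph{Characters of Finite Coxeter Groups and
 Iwahori--Hecke Algebras}. Oxford University Press, 2000.

\bibitem{GLS}
{\sc D. Gorenstein, R. Lyons and R. Solomon}, \emph{The Classification of the
 Finite Simple Groups, Number~3}. American Mathematical Society, 1998.

\bibitem{Ho}
{\sc R. B. Howlett}, On the degrees of Steinberg characters of Chevalley
 groups. \emph{Math. Z. \bf135} (1974), 125--135.

\bibitem{Ja}
{\sc G. D. James}, \emph{The Representation Theory of the Symmetric Groups}.
 Lecture Notes in Math. 682, Springer, 1978.

\bibitem{Jan}
{\sc C. Jansen}, The minimal degrees of faithful representations of the
 sporadic simple groups and their covering groups. \emph{LMS J. Comput. Math.
 \bf8} (2005), 122--144.

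\bibitem{JLPW}
{\sc C. Jansen, K. Lux, R. Parker and R. Wilson}, \emph{An Atlas of Brauer
 Characters}. Oxford University Press, 1995.

\bibitem{Kl}
{\sc P. B. Kleidman}, The maximal subgroups of the Steinberg triality groups
 $\tw3D_4(q)$ and of their automorphism groups. \emph{J. Algebra \bf115}
 (1988), 182--199.

\bibitem{MR}
{\sc G. Malle and G. R. Robinson}, Projective indecomposable permutation
 modules. arXiv:2205.12553 (May 2022).

\bibitem{Mu}
{\sc J. M\"uller}, Is the projective cover of the trivial module in
 characteristic 11 for the sporadic simple Janko group $J_4$ a permutation
 module? arXiv:2509.05805.

\bibitem{NW}
{\sc S. P. Norton and R. A. Wilson}, The maximal subgroups of $F_4(2)$ and its
 automorphism group. \emph{Comm. Algebra \bf17} (1989), 2809--2824.

\bibitem{RS}
{\sc R. W. Richardson and T. A. Springer}, The Bruhat order on symmetric
 varieties. \emph{Geom. Dedicata \bf35} (1990), 389--436.

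\bibitem{Se}
{\sc G. M. Seitz}, Flag-transitive subgroups of Chevalley groups. \emph{Ann. of
 Math. \bf97} (1973), 27--56.

\bibitem{Ser}
{\sc \'A. Seress}, Primitive groups with no regular orbits on the set of
 subsets. \emph{Bull. London Math. Soc. \bf29} (1997), 697--704.

\bibitem{Wi}
{\sc R. A. Wilson}, Maximal subgroups of sporadic groups. arXiv:1701.02095.

\end{thebibliography}

\end{document}
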